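\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\newcommand\PP{{\mathbb P}}
\newcommand\Aff{{\mathbb A}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\hilb{\operatorname{Hilb}}
\newcommand\cC{{\mathscr C}}
\newcommand\cM{{\mathscr M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathscr O}}
\newcommand\cT{{\mathscr T}}
\renewcommand\theenumi{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Canonical curves in a quadric: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Boggi and Looijenga says that the Hilbert scheme of a quadric in $\PP^{g-1}$ is, at a canonical curve of genus $g$, a local complete intersection of dimension $g^2-1$, and that the associated $\ext^1$-group consists entirely of obstructions. We give an elementary proof. Scaling the equation of the quadric reduces the problem to rank three, where the quadric defines a cotangent vector to the moduli space of curves.
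\end{abstract}

\maketitle

\section{Statement of the main result}
The ground field $\Bbbk$ is algebraically closed and has characteristic zero. We fix $g\ge 4$ and put $\PP:=\PP^{g-1}$ and $V:=H^0(\PP,\cO_\PP(1))$. A \emph{canonical curve} is a smooth connected nonhyperelliptic projective curve of genus $g$, embedded in $\PP$ by its complete canonical system. We write $\cT$ for tangent sheaves, $\cC_{C/X}$ for the conormal sheaf of $C$ in $X$, and $\cN_{C/X}$ for its $\cO_C$-dual. Our purpose is to prove the main theorem of \cite{BL}.

\begin{theorem}\label{main}
Let $C$ be a canonical curve, let $X\subset\PP$ be any quadric containing it, and put $e:=\dim\ext^1_C(\cC_{C/X},\cO_C)$. Then:
\begin{enumerate}
\item at $[C]$, the scheme $\hilb(X)$ is a local complete intersection of dimension $g^2-1$ and of embedding dimension $g^2-1+e$;
\item the obstruction space $\ext^1_C(\cC_{C/X},\cO_C)$ for deforming $C$ in $X$ is minimal;
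\item if $X$ is nonsingular, then $e=0$ and $[C]$ is a smooth point of $\hilb(X)$.
\end{enumerate}
\end{theorem}

The substance of (i) and (ii) is the inequality $\dim_{[C]}\hilb(X)\le g^2-1$. In \cite{BL} it is derived from the irreducibility of $\cM_g$, the theorems of Petri and Bertini, and a flatness criterion for relative Hilbert schemes. We use none of these and bound the dimension directly, with no case distinction on $C$. This also fills a gap in the flatness step of \cite{BL} (see Remark~\ref{gap}).

Lemmas \ref{ambient} and \ref{tangent} are standard computations, which we carry out essentially as in \cite{BL}. Lemma~\ref{three} combines two known ideas. One is that an element of the kernel of the Petri map of a pencil gives a quadratic differential which annihilates the deformations preserving the pencil. This goes back to Arbarello and Cornalba \cite{AC}; see \cite[\S 8.1]{Wen} for a recent use. The other is the formula of Colombo and Frediani \cite[\S 2]{CF} for the second Gaussian map on quadrics of low rank. Lemma~\ref{all} rests on the familiar device of degenerating a fiber of a homogeneous map to the zero fiber. The closest precedent we know is \cite[Lemma 2.1]{Ka}, where Kad{\i}k\"oyl\"u passes from rank four to higher rank by semicontinuity and projective equivalence, in the case of curves with general moduli.

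\section{Proof of the theorem}
By Riemann--Roch, the canonical curves are the smooth connected nondegenerate curves in $\PP$ of genus $g$ and degree $2g-2$. So they are parametrized by an open subscheme $H$ of $\hilb(\PP)$. For a nonzero form $q\in\sym^2V$, let $H_q\subset H$ be the closed subscheme of curves on which $q$ vanishes. It is open in the Hilbert scheme of the quadric $q=0$. Up to isomorphism it depends only on the rank of $q$, and it is empty if that rank is at most $2$, for then $q$ is a product of linear forms.

\begin{lemma}\label{ambient}
The scheme $H$ is smooth of pure dimension $(g^2-1)+(3g-3)$. For every $C\in H$ we have $H^1(C,\cN_{C/\PP})=0$, and the Kodaira--Spencer map $T_CH=H^0(C,\cN_{C/\PP})\to H^1(C,\cT_C)$ is onto.
\end{lemma}

\begin{proof}
Identify $V$ with $H^0(C,\Omega_C)$ and consider the Euler and normal sequences
\[
0\to\cO_C\to V^*\otimes\Omega_C\to\cT_\PP|_C\to 0,\qquad
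0\to\cT_C\to\cT_\PP|_C\to\cN_{C/\PP}\to 0.
\]
In the first, $H^1(C,\cO_C)\to V^*\otimes H^1(C,\Omega_C)$ is the Serre duality isomorphism, so that $H^1(C,\cT_\PP|_C)=0$. The second then gives the vanishing and the surjectivity. Hence $H$ is smooth at $C$, of dimension $\chi(\cN_{C/\PP})=g\chi(\Omega_C)-\chi(\cO_C)-\chi(\cT_C)=(g^2-1)+(3g-3)$.
\end{proof}

\begin{lemma}\label{tangent}
In the situation of Theorem \ref{main}, $h^0(C,\cN_{C/X})=g^2-1+e$. If $X$ is nonsingular, then $e=0$.
\end{lemma}

\begin{proof}
Let $q$ be an equation of $X$. The singular locus of $X$ lies in a hyperplane and so does not contain $C$. Therefore the conormal sequence $0\to\cO_C(-2)\to\cC_{C/\PP}\to\cC_{C/X}\to0$ is exact on the left as well. Since $H^1(C,\cN_{C/\PP})=0$, it yields the exact sequence
\[
0\to H^0(C,\cN_{C/X})\to H^0(C,\cN_{C/\PP})\xrightarrow{dq}H^0(C,\cO_C(2))\to\ext^1_C(\cC_{C/X},\cO_C)\to 0.
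\]
As $h^0(C,\cO_C(2))=3g-3$, the first assertion follows.

The map $dq$ takes a vector field $\sum_i \ell_i\,\partial/\partial x_i$ on $\PP$, with $\ell_i\in V$, to the restriction of $\sum_i\ell_i\,\partial q/\partial x_i$. If $X$ is nonsingular, the partial derivatives of $q$ span $V$, and so every element of $\sym^2V$ is such a sum. Max Noether's theorem \cite[Ch.~III, \S 2]{ACGH} says that $\sym^2V\to H^0(C,\cO_C(2))$ is onto. Hence so is $dq$.
\end{proof}

We now turn to the dimension bound. Let $\Sigma\subset\sym^2V$ be the closed cone of forms of rank at most $3$. It is irreducible of dimension $3(g-3)+6=3g-3$, because a form of rank $3$ is a nondegenerate element of $\sym^2W$ for a unique $3$-dimensional subspace $W\subset V$.

\begin{lemma}\label{three}
The closed set $Z:=\{(C,q)\in H\times\Sigma : q|_C=0\}$ has dimension at most $\dim H$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component of $Z$ with its reduced structure, and let $B\subset H$ be the closure of its image. If $q=0$ throughout $Y$, there is nothing to prove, so suppose that $q$ has rank $3$ at the general point. We may replace $Y$ by a variety that is quasi-finite and dominant over it, and thus arrange successively that:
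\begin{itemize}
\item[(a)] $q=xz-y^2$, where $x,y,z\colon Y\to V$ are everywhere linearly independent (this normal form exists over a finite extension of $\Bbbk(Y)$);
\item[(b)] $Y$ maps smoothly to the smooth locus of $B$ (generic smoothness);
\item[(c)] $f:=y/x$ is a morphism to $\PP^1$ on the total space of the family of curves over $Y$ (that space is smooth, so the indeterminacy locus has codimension at least $2$ and does not dominate $Y$).
\end{itemize}
Fix a curve $C$ in the image of $Y$ and identify $V$ with $H^0(C,\Omega_C)$. Let
\[
\Phi\subset H^0(C,\Omega_C^{\otimes2})=H^1(C,\cT_C)^*
\]
be the annihilator of the Kodaira--Spencer image of $T_CB$. By Lemma~\ref{ambient} we have $\dim\Phi\le\dim H-\dim B$. So it suffices to show that the fiber $Y_C$ has dimension at most $\dim\Phi$.

Take a point of $Y_C$. On $C$ we have $y=xf$ and $z=xf^2$, with $f$ nonconstant. We claim that the quadratic differential $\varphi:=x\,df$ lies in $\Phi$. If $u$ is the affine coordinate of $\PP^1$, then
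\[
x\otimes du=-z\otimes d(1/u)
\]
is a regular section of $\Omega_C\otimes f^*\Omega_{\PP^1}$: use the left side where $f\ne\infty$ and the right side where $f\neq 0$. Thus $\varphi$ is regular and, viewed as a homomorphism, factors as
\[
\cT_C\xrightarrow{df}f^*\cT_{\PP^1}\to\Omega_C.
\]
By (b) every vector in $T_CB$ lifts to $Y$, and so by (c) the map $f$ extends over the corresponding first order deformation of $C$. The Kodaira--Spencer class of this deformation therefore dies in $H^1(C,f^*\cT_{\PP^1})$, and hence in $H^1(C,\Omega_C)$. This is the claim.

It remains to see that $\varphi$ determines $q$ up to finitely many choices. Choose a nonconstant $t\in\Bbbk(C)$, use $dt$ to identify differentials with rational functions, and denote $d/dt$ by a prime. Define a \emph{linear} map $\mu\colon\sym^2V\to\Bbbk(C)$ by $\mu(vw):=v'w'$. Then
\[
\mu(q)=x'\,(xf^2)'-\big((xf)'\big)^2=-(xf')^2=-\varphi^2\neq0.
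\]
This computation applies to every form of rank $3$ that vanishes on $C$. So the closed cone $Z_C:=\{q\in\Sigma: q|_C=0\}$ meets $\ker\mu$ only in the origin. The fibers of $\mu|_{Z_C}$ then have no points at infinity and are finite. We conclude that $Y_C$ maps with finite fibers to $\{-\varphi^2:\varphi\in\Phi\}$, whence $\dim Y_C\le\dim\Phi$.
\end{proof}

\begin{lemma}\label{all}
For every nonzero $q\in\sym^2V$ we have $\dim H_q\le g^2-1$.
\end{lemma}

\begin{proof}
We may assume that $H_q$ is nonempty, so that $q$ has rank $r\ge3$. Choose a form $q_0$ of rank $r-3$ and consider the closed set
\[
\Gamma:=\{(C,p,s)\in H\times\Sigma\times\Aff^1 : (p+sq_0)|_C=0\}.
\]
It is invariant under $(C,p,s)\mapsto(C,\lambda p,\lambda s)$ for $\lambda\in\Bbbk^\times$, and hence so is each of its irreducible components. Letting $\lambda$ tend to $0$, we see that each component meets the hypersurface $s=0$. This hypersurface intersects $\Gamma$ in $Z$, so Lemma~\ref{three} gives $\dim\Gamma\le\dim H+1$.

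On the other hand, $p+sq_0$ has rank $r$ for $(p,s)$ in a dense open subset of $\Sigma\times\Aff^1$. Over such a point the fiber of $\Gamma$ is a copy of $H_q$. Therefore
\[
\dim H_q+(3g-2)\le\dim\Gamma\le\dim H+1=(g^2-1)+(3g-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{tangent}, the embedding dimension of $\hilb(X)$ at $[C]$ is $n:=g^2-1+e$. Write its complete local ring as $R=\Bbbk[[t_1,\dots,t_n]]/I$, and let $m$ be the minimal number of generators of $I$.

We recall two general facts. First, $\ext^1_C(\cC_{C/X},\cO_C)$ is an obstruction space for deforming $C$ in $X$, because $C$ is reduced and generically a local complete intersection in $X$ \cite[Prop.~I.2.14]{Ko}. Second, in any obstruction space the elements that actually occur as obstructions form a subspace, the \emph{minimal obstruction space}, and its dimension is $m$ \cite[\S\S 5--6]{TV}. Together with Krull's height theorem and Lemma~\ref{all}, these give
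\[
e\ \ge\ m\ \ge\ n-\dim R\ \ge\ n-(g^2-1)\ =\ e.
\]
So equality holds throughout. The last two equalities say that $R$ is a complete intersection of dimension $g^2-1$, which is (i). The first one is (ii). If $X$ is nonsingular, then $e=0$ by Lemma~\ref{tangent}, so that $I=0$, which is (iii).
\end{proof}

\begin{remark}\label{gap}
Let $J$ be the scheme of pairs $C\subset X$ and let $S$ be the space of quadrics of rank at least $3$. In \cite[Lemma 2.4]{BL} the flatness of $J\to S$ is inferred, with a reference to \cite[Thm.~I.2.15]{Ko}, from the equality
\[
\dim J=h^0(C,\cN_{C/X})-\dim\ext^1_C(\cC_{C/X},\cO_C)+\dim S.
\]
Such an equality does not by itself bound the fibers. For example, the scheme of pairs consisting of a normal cubic surface in $\PP^3$ and a line on it is smooth and irreducible of dimension $19$. It satisfies the same equality at every point, since the first two terms on the right contribute $h^0(\cO_{\PP^1}(1)^{\oplus 2})-h^0(\cO_{\PP^1}(3))=0$. Yet the cone over a smooth plane cubic contains infinitely many lines.

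Lemma~\ref{all} is what excludes this behavior for canonical curves. It also shows that $J\to S$ is indeed flat: by Noether's theorem $J$ is a projective bundle over $H$, hence smooth of dimension $g^2-1+\dim S$, and the fibers over the smooth variety $S$ have dimension $g^2-1$.
\end{remark}

\end{document}
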